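\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\fA}{\mathfrak A}
\newcommand{\lc}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\hz}[1]{\dot{\mathscr K}_2^{-\alpha,#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Imaginary powers and almost everywhere convergence]
{On imaginary powers, quasiradial multipliers and almost everywhere
convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the endpoint Herz space estimate of Lee and
Seeger for maximal operators generated by quasiradial Fourier
multipliers, and of their theorem on a.e.\ convergence of generalized
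Riesz means at the critical index. All cases follow from one weighted
$L^2$ inequality for imaginary powers. A change of the frequency variable
reduces that inequality to an elementary fact about translations.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge2$, $\beta>0$ and a positive function
$\rho\in C^\infty(\R^d\setminus\{0\})$ such that
$\rho(R\xi)=R^\beta\rho(\xi)$ for $R>0$. We are concerned with the
generalized Riesz means
\[
S^{\lambda,\gamma}_tf=\cF^{-1}[h_{\lambda,\gamma}(\rho/t)]*f,
\qquad
h_{\lambda,\gamma}(r)=
\frac{(1-r)^\lambda}{(1+\log\frac1{1-r})^{\gamma}}\quad(0\le r<1),
\]
where $h_{\lambda,\gamma}(r)=0$ for $r\ge1$. For $p>\frac{2d}{d-1}$ the
critical index is $\lambda(p)=d(\frac12-\frac1p)-\frac12$.

When $\rho(\xi)=|\xi|$, almost everywhere convergence on $L^p$ above this
index is due to Carbery, Rubio de Francia and Vega \cite{crv}, who worked
in $L^2$ spaces with power weights. Annoni \cite{annoni} reached
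$\lambda=\lambda(p)$ for $\gamma>\frac32-\frac1p$. Endpoint maximal
inequalities in $L^p$, for a smaller range of $p$, are in Lee, Rogers and
Seeger \cite{lrs}; see also Kim \cite{kim}. The sharp convergence result,
for all $\rho$ and on the full Lorentz scale, was found by Lee and Seeger.

\begin{theorem}[{\cite[Theorem 1.1]{ls}}]\label{conv}
Suppose that $\frac{2d}{d-1}<p<\infty$ and $1\le q\le\infty$. Assume
$\gamma>1-\frac1q$ if $q>1$, and $\gamma\ge0$ if $q=1$. Then
$S_t^{\lambda(p),\gamma}f\to f$ almost everywhere as $t\to\infty$, for
every $f\in L^{p,q}(\R^d)$.
\end{theorem}

Behind it is a maximal inequality in homogeneous Herz spaces. Write
$\fA_l=\{x:2^l\le|x|<2^{l+1}\}$ and
\[
\|f\|_{\hz q}=
\big\|\{2^{-l\alpha}\|f\|_{L^2(\fA_l)}\}_{l\in\Z}\big\|_{\ell^q}.
\]
The next statement contains both parts of Theorem 1.2 in \cite{ls} and, by
Lemma \ref{emb} below, Corollary 1.3 of that paper.

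\begin{theorem}\label{herz}
Suppose that $\frac12<\alpha<\frac d2$, $1\le q\le\infty$,
$\frac1q+\frac1s=1$ and $\sigma=\max\{q,2\}$. Let $h$ be a function in the
Besov space $B^2_{\alpha,s}(\R)$ with support in a compact interval
$J\subset(0,\infty)$, and put $K_t=\cF^{-1}[h(\rho/t)]$. Then, for all
$f\in\hz q$,
\begin{equation}\label{maxineq}
\Big\|\sup_{t>0}|K_t*f|\Big\|_{\hz\sigma}
\le C\,\|h\|_{B^2_{\alpha,s}}\|f\|_{\hz q},
\end{equation}
with $C=C(d,\rho,\alpha,q,J)$. Moreover $K_t*f\to0$ almost everywhere as
$t\to\infty$.
\end{theorem}

The proof of \eqref{maxineq} in \cite{ls}, the only one we know of, starts
from the trace theorem and a local maximal estimate obtained from it by
duality. Kernel estimates then suggest a splitting of the operator into
two parts. The first is summed by separate arguments for $q\le2$ and
$q\ge2$. The second is split again, and is controlled by a Sobolev
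inequality in $t$ and by estimates for $A_2$ weights.

Our purpose is to replace these steps by a single inequality, which
involves neither $h$, nor $q$, nor a supremum. Consider the unitary group
\[
U_\tau f=\cF^{-1}[\rho^{i\tau}\widehat f\,],\qquad \tau\in\R,
\]
and write $\jp v=1+|v|$.

\begin{proposition}\label{basic}
If $\frac12<a<\frac d2$, then for $f\in L^2(\R^d)$
\begin{equation}\label{basicineq}
\iint\frac{|U_\tau f(x)|^2}{(\jp\tau|x|)^{2a}}\,dx\,d\tau
\lc\int\frac{|f(x)|^2}{|x|^{2a}}\,dx .
\end{equation}
\end{proposition}

To prove it we take $\log\rho$ as a frequency coordinate, which turns
$U_\tau$ into a translation. To deduce Theorem \ref{herz} we expand
$h(\rho/t)$ in imaginary powers, so that $t$ enters only through a factor
of modulus one. The decisive point is that the weight in
\eqref{basicineq} is a power of the \emph{product} $\jp\tau|x|$. Varying
$a$ yields $\ell^q$ summability across the dyadic level sets of this
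product, while square summability is retained within each of them. These
two kinds of summability give \eqref{maxineq} for all $q$ at once.

The tools are not new. The Mellin transform approach to maximal functions
is due to Cowling and Mauceri \cite{cm}; see also Carbery \cite{carbery}.
Reducing weighted $L^2$ estimates to a model case by a change of frequency
variables is the method of Ruzhansky and Sugimoto \cite{rs} for smoothing
estimates. Passing to Herz spaces by means of two nearby power weights is
real interpolation as in Gilbert \cite{gilbert}, and is also used in
\cite{ls}. Finally, \eqref{basicineq} is an equivalent form of the
square-function bound \cite[Theorem 1.5]{ls}, which has a separate proof
there and is noted there to imply the case $q=2$ of \eqref{maxineq}. What
we add is the direct proof of \eqref{basicineq} and the observation that
it implies every case of Theorem \ref{herz}. No result of \cite{ls} is
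used.

\subsection*{\it This paper.}
In \S\ref{defsect} we check that the convolutions in Theorem \ref{herz}
exist. After three standard lemmas, Proposition \ref{basic} is proved in
\S\ref{prel}. Theorem \ref{herz} is deduced in \S\ref{herzsect} and
Theorem \ref{conv} in \S\ref{convsect}. The relation to Stein's
square-function is explained in \S\ref{sqsect}.

\section{Definition of the convolution operators on Herz spaces}
\label{defsect}

On $\R$ and on $\R^d$ we use the Sobolev and Besov norms
\[
\|g\|_{H^a}=\|\jp\cdot^a\cF^{-1}g\|_2,\qquad
\|g\|_{B^2_{\alpha,s}}=
\big\|\{2^{j\alpha}\|\cF^{-1}g\|_{L^2(D_j)}\}_{j\ge0}\big\|_{\ell^s},
\]
where $D_j=\{v:2^j\le\jp v<2^{j+1}\}$. On the line we write $I_j$ for
$D_j$. Recall from \cite[Ch.~6]{bl} that real interpolation gives
\begin{equation}\label{interp}
(L^2,H^N)_{\alpha/N,s}=B^2_{\alpha,s},\qquad
0<\alpha<N,\quad 1\le s\le\infty,
\end{equation}
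and that $B^2_{\alpha,2}=H^\alpha$.

Let $\zeta\in C_0^\infty(0,\infty)$ equal $1$ on $J$. By the chain rule
and polar coordinates, the maps $h\mapsto(\zeta h)\circ\exp$ and
$h\mapsto(\zeta h)\circ\rho$ are bounded from $H^N(\R)$ to $H^N(\R)$ and
to $H^N(\R^d)$, respectively, for $N=0,1,2,\dots$. Hence, by
\eqref{interp}, a function $h$ as in Theorem \ref{herz} satisfies
\begin{equation}\label{comp}
\|h\circ\exp\|_{B^2_{\alpha,s}(\R)}+\|h\circ\rho\|_{B^2_{\alpha,s}(\R^d)}
\lc\|h\|_{B^2_{\alpha,s}(\R)} .
\end{equation}

Fix $t$ and $x$. We have $K_t(x-y)=t^{d/\beta}K_1(t^{1/\beta}(x-y))$, and
$\jp{t^{1/\beta}(x-y)}$ is comparable to $\jp y$. So \eqref{comp} shows
that $\{2^{j\alpha}\|K_t(x-\cdot)\|_{L^2(D_j)}\}_{j\ge0}\in\ell^s$. If
$f\in\hz q$, then $\{2^{-j\alpha}\|f\|_{L^2(D_j)}\}_{j\ge0}\in\ell^q$; the
term $j=0$ is finite because $\alpha>0$. By H\"older's inequality the
integral $K_t*f(x)$ converges absolutely. From now on $f_l$ denotes
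$f\mathbf 1_{\fA_l}$. We have shown in particular that
\begin{equation}\label{sumfl}
K_t*f(x)=\sum_{l\in\Z}K_t*f_l(x)\qquad\text{for all $t>0$, $x\in\R^d$.}
\end{equation}

\section{Preliminaries and the basic estimate}\label{prel}

We abbreviate $\|f\|_{(a)}=\||x|^{-a}f\|_2$. Young's inequality always
refers to the inclusion $\ell^1*\ell^q\subset\ell^q$. The following three
lemmas are well known, and their proofs are short enough to include.

\subsection*{Lorentz spaces and Herz spaces}
The first lemma is needed only for Theorem \ref{conv}.

\begin{lemma}\label{emb}
If $2<p<\infty$, $1\le q\le\infty$ and $\alpha=d(\frac12-\frac1p)$, then
$L^{p,q}\subset\hz q$.
\end{lemma}

\begin{proof}
Let $f^*$ be the decreasing rearrangement of $f$. Since
$\|f_l\|_2^2\lc\int_0^{2^{ld}}f^*(u)^2du$,
\[
2^{-l\alpha}\|f_l\|_2\lc2^{-l\alpha}\sum_{k<l}2^{kd/2}f^*(2^{kd})
=\sum_{k<l}2^{-(l-k)\alpha}\,2^{kd/p}f^*(2^{kd}).
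\]
The $\ell^q$ norm of $\{2^{kd/p}f^*(2^{kd})\}_k$ is comparable to
$\|f\|_{L^{p,q}}$, and Young's inequality applies.
\end{proof}

\subsection*{Changes of variables}

\begin{lemma}\label{diffeo}
Let $\Phi:\Omega\to\Omega'$ be a $C^\infty$ diffeomorphism between open
subsets of $\R^d$, and let $\psi\in C_0^\infty(\Omega)$. Then
$g\mapsto\psi\cdot(g\circ\Phi)$ is bounded on $H^a(\R^d)$ for every real
$a$.
\end{lemma}

\begin{proof}
For $a=0,1,2,\dots$ use the chain rule, and for the other $a>0$ use
\eqref{interp}. The transposed operator
$g\mapsto|\det D\Phi^{-1}|\cdot((\psi g)\circ\Phi^{-1})$ is of the same
form, so duality gives the case $a<0$.
\end{proof}

\subsection*{Dyadic frequency decomposition}
Choose a real $\varphi\in C_0^\infty(\R^d\setminus\{0\})$ with
$\sum_{k\in\Z}\varphi(2^{-k}\xi)^2=1$ for $\xi\ne0$, and let
$P_kf=\cF^{-1}[\varphi(2^{-k}\cdot)\widehat f\,]$. The argument for the
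next lemma goes back to Stein \cite{stein}.

\begin{lemma}\label{LP}
If $|a|<\frac d2$ and $f\in L^2$, then
$\sum_k\|P_kf\|_{(a)}^2\approx\|f\|_{(a)}^2$. Both sides are allowed to be
infinite.
\end{lemma}

\begin{proof}
The operator $Pf=\{P_kf\}_k$ is an isometry from $L^2$ into $L^2(\ell^2)$.
Its kernel $\{2^{kd}\cF^{-1}\varphi(2^k(x-y))\}_k$ has $\ell^2$ norm
$O(|x-y|^{-d})$. Therefore
\[
\|Pf_l\|_{L^2(\fA_m;\ell^2)}\lc2^{-|m-l|d/2}\|f_l\|_2 .
\]
Indeed, for $|m-l|\le1$ this follows from the isometry. Otherwise
$|x-y|\approx2^{\max\{m,l\}}$ on $\fA_m\times\fA_l$, and it follows from
the Cauchy--Schwarz inequality. Thus
\[
2^{-ma}\|Pf\|_{L^2(\fA_m;\ell^2)}
\lc\sum_l2^{-|m-l|(\frac d2-|a|)}\,2^{-la}\|f_l\|_2,
\]
and Young's inequality gives $\sum_k\|P_kf\|_{(a)}^2\lc\|f\|_{(a)}^2$.
Applying this bound with $-a$ to $g\in C_0^\infty(\R^d\setminus\{0\})$, we
get
\[
\Big|\int f\overline g\,\Big|=\Big|\sum_k\int P_kf\,\overline{P_kg}\,\Big|
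\lc\Big(\sum_k\|P_kf\|_{(a)}^2\Big)^{1/2}\|g\|_{(-a)},
\]
which is the converse.
\end{proof}

\subsection*{The estimate for imaginary powers}
For $f\in L^2$ the map $\tau\mapsto U_\tau f$ is continuous into $L^2$, so
we may take $U_\tau f(x)$ to be measurable in $(\tau,x)$.

\begin{proof}[Proof of Proposition \ref{basic}]
\emph{Step 1: translations.}
The triangle inequality $\jp x\le\jp\tau+\jp{x-\tau e_1}$ gives
\[
\frac{\jp x}{\jp\tau\jp{x-\tau e_1}}\le\frac1{\jp{x_1-\tau}}+\frac1{\jp\tau}.
\]
As $2a>1$, it follows that
$\int\jp\tau^{-2a}\jp{x-\tau e_1}^{-2a}d\tau\lc\jp x^{-2a}$. Multiplying a
function $G(\eta)$ by $e^{i\tau\eta_1}$ translates $\cF^{-1}G$, and so
\begin{equation}\label{flat}
\int\|e^{i\tau\eta_1}G\|_{H^{-a}}^2\frac{d\tau}{\jp\tau^{2a}}
=\iint\frac{|\cF^{-1}G(x)|^2}{\jp\tau^{2a}\jp{x-\tau e_1}^{2a}}\,dx\,d\tau
\lc\|G\|_{H^{-a}}^2 .
\end{equation}

\emph{Step 2: $\log\rho$ as a coordinate.}
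Euler's relation reads $\xi\cdot\nabla\log\rho(\xi)=\beta\neq0$. Hence
every $\xi\ne0$ has a neighborhood on which $\log\rho$ is the first
component of a diffeomorphism. Cover $\Lambda=\operatorname{supp}\varphi$
by finitely many such charts $\Phi_\nu:\Omega_\nu\to\Omega_\nu'$, and pick
$\psi_\nu\in C_0^\infty(\Omega_\nu)$ with $\sum_\nu\psi_\nu^2=1$ on
$\Lambda$. If $g\in L^2$ is supported in $\Lambda$, then
\[
\rho^{i\tau}g=\sum_\nu\psi_\nu\cdot
\big((e^{i\tau\eta_1}G_\nu)\circ\Phi_\nu\big),
\qquad G_\nu=(\psi_\nu g)\circ\Phi_\nu^{-1}.
\]
Lemma \ref{diffeo} for $\Phi_\nu$, then \eqref{flat}, and then Lemma
\ref{diffeo} for $\Phi_\nu^{-1}$ give
\begin{equation}\label{curved}
\int\|\rho^{i\tau}g\|_{H^{-a}}^2\frac{d\tau}{\jp\tau^{2a}}
\lc\sum_\nu\|G_\nu\|_{H^{-a}}^2\lc\|g\|_{H^{-a}}^2 .
\end{equation}

\emph{Step 3: scaling.}
If $u\in L^2$ and $\widehat u$ is supported in $\Lambda$, then $u=u*\phi$
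for a fixed Schwartz function $\phi$. By the Cauchy--Schwarz inequality,
$\sup_{|x|\le1}|u(x)|\lc\|\jp\cdot^{-a}u\|_2$. As $2a<d$, this implies
$\|u\|_{(a)}\approx\|\jp\cdot^{-a}u\|_2=\|\widehat u\|_{H^{-a}}$. Thus
\eqref{curved} is the case $k=0$ of
\[
\int\|U_\tau P_kf\|_{(a)}^2\frac{d\tau}{\jp\tau^{2a}}\lc\|P_kf\|_{(a)}^2 .
\]
The other $k$ follow, with the same constant, from the identity
$U_\tau[u(R\,\cdot)]=R^{i\beta\tau}(U_\tau u)(R\,\cdot)$. Now sum in $k$,
note that $U_\tau P_k=P_kU_\tau$, and apply Lemma \ref{LP} to $U_\tau f$
and to $f$.
\end{proof}

\section{Proof of Theorem \ref{herz}}\label{herzsect}

\subsection*{A majorant independent of $t$}
Put
\[
\kappa(\tau)=\frac1{2\pi}\int_0^\infty h(r)r^{-i\tau}\frac{dr}r,
\qquad b_j=2^{j\alpha}\|\kappa\|_{L^2(I_j)}\quad(j\ge0).
\]
Since $2\pi\kappa$ is the Fourier transform of $h\circ\exp$, we have
$\|b\|_{\ell^s}\lc\|h\|_{B^2_{\alpha,s}}$ by \eqref{comp}. In particular
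$\|\kappa\|_1\lc\sum_j2^{j(\frac12-\alpha)}b_j<\infty$, and
$h(r)=\int\kappa(\tau)r^{i\tau}d\tau$. Let $f\in\hz q$. Each $f_l$ is in
$L^2$, and therefore, for fixed $t$ and almost every $x$,
\begin{equation}\label{mellin}
K_t*f_l(x)=\int t^{-i\tau}\kappa(\tau)\,U_\tau f_l(x)\,d\tau .
\end{equation}
The left side is continuous in $t$, because $t\mapsto K_t$ is continuous
into $L^2$. So is the right side for almost every $x$, because
$\int|\kappa(\tau)U_\tau f_l|\,d\tau\in L^2$. Consequently, for $x$
outside one null set, \eqref{mellin} holds for all $t$ and all $l$. For
these $x$, \eqref{sumfl} gives
\[
\sup_{t>0}|K_t*f(x)|\le\cN(x):=\int|\kappa(\tau)|\,W(\tau,x)\,d\tau,
\qquad W(\tau,x)=\sum_l|U_\tau f_l(x)| .
\]

\subsection*{Estimate for the majorant}
For $n\in\Z$ let
\[
E_n=\bigcup_{m\le n}I_{n-m}\times\fA_m .
\]
The union is disjoint, and $\jp\tau|x|\approx2^n$ on $E_n$. Proposition
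\ref{basic} therefore bounds the $L^2(E_n)$ norm of
$(\tau,x)\mapsto U_\tau f_l(x)$ by $C_a2^{(n-l)a}\|f_l\|_2$. Fix $\eps>0$
with $\alpha\pm\eps\in(\frac12,\frac d2)$. Taking $a=\alpha-\eps$ for
$l\le n$ and $a=\alpha+\eps$ for $l>n$, we obtain
\begin{equation}\label{West}
2^{-n\alpha}\|W\|_{L^2(E_n)}\lc\sum_l2^{-\eps|n-l|}\,2^{-l\alpha}\|f_l\|_2 .
\end{equation}
Set $c_{n,m}=2^{-n\alpha}\|W\|_{L^2(I_{n-m}\times\fA_m)}$ if $m\le n$, and
$c_{n,m}=0$ otherwise. The left side of \eqref{West} equals
$\|c_{n,m}\|_{\ell^2_m}$, so by Young's inequality
\begin{equation}\label{cest}
\big\|\,\|c_{n,m}\|_{\ell^2_m}\big\|_{\ell^q_n}\lc\|f\|_{\hz q}.
\end{equation}
The Cauchy--Schwarz inequality on each $I_j$, followed by H\"older's
inequality in $j$, shows that
\[
2^{-m\alpha}\|\cN\|_{L^2(\fA_m)}\le\sum_{j\ge0}b_j\,c_{m+j,m}
\le\|b\|_{\ell^s}\|c_{n,m}\|_{\ell^q_n}.
\]
We take the $\ell^\sigma$ norm in $m$. Since $\sigma\ge q$, Minkowski's
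inequality lets us exchange the two norms, and since $\sigma\ge2$ we may
then replace $\ell^\sigma$ by $\ell^2$:
\[
\big\|\,\|c_{n,m}\|_{\ell^q_n}\big\|_{\ell^\sigma_m}
\le\big\|\,\|c_{n,m}\|_{\ell^\sigma_m}\big\|_{\ell^q_n}
\le\big\|\,\|c_{n,m}\|_{\ell^2_m}\big\|_{\ell^q_n}.
\]
With \eqref{cest} this yields
$\|\cN\|_{\hz\sigma}\lc\|h\|_{B^2_{\alpha,s}}\|f\|_{\hz q}$, and
\eqref{maxineq} is proved.

\subsection*{Pointwise convergence}
For almost every $x$ we now have $\cN(x)<\infty$, and \eqref{mellin} can
be summed under the integral sign:
\[
K_t*f(x)=\int e^{-i\tau\log t}\,\kappa(\tau)\sum_lU_\tau f_l(x)\,d\tau .
\]
This is the Fourier transform of an integrable function of $\tau$,
evaluated at $\log t$. It is continuous in $t$, which shows that the
supremum in \eqref{maxineq} is measurable. By the Riemann--Lebesgue lemma
it tends to $0$ as $t\to\infty$. \qed

\medskip

No dense subspace was needed. The argument thus includes $q=\infty$, where
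Schwartz functions are not dense in $\hz q$ or in $L^{p,q}$.

\section{Proof of Theorem \ref{conv}}\label{convsect}

Let $\lambda=\lambda(p)$, $\alpha=\lambda+\frac12$ and
$\frac1q+\frac1s=1$. The hypotheses say that $\frac12<\alpha<\frac d2$ and
$\{k^{-\gamma}\}_{k\ge1}\in\ell^s$. Take $\chi\in C_0^\infty(\frac12,2)$
equal to $1$ near $1$, and split $h_{\lambda,\gamma}=h+h_0$ with
$h=\chi h_{\lambda,\gamma}$.

A smooth dyadic partition of unity in $1-r$ gives $h=\sum_{k\ge1}u_k$,
where $u_k$ is supported in $\{2^{-k-1}\le1-r\le2^{-k+1}\}$ and
$|u_k^{(N)}|\lc_N k^{-\gamma}2^{k(N-\lambda)}$ for all $N\ge0$. Hence
$\|u_k\|_{H^N}\lc_N k^{-\gamma}2^{k(N-\alpha)}$. Using $N=0$ and $N=d$, we
find
\[
2^{j\alpha}\|\cF^{-1}h\|_{L^2(I_j)}
\lc\sum_{k\ge1}k^{-\gamma}\min\{2^{(j-k)\alpha},\,2^{(k-j)(d-\alpha)}\}.
\]
So $h\in B^2_{\alpha,s}$ by Young's inequality. Lemma \ref{emb} and
Theorem \ref{herz} now show that $\cF^{-1}[h(\rho/t)]*f\to0$ almost
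everywhere, for every $f\in L^{p,q}$.

The remaining part is an ordinary approximate identity. The function $h_0$
is smooth on $[0,\infty)$, has bounded support, and $h_0(0)=1$. Let
$\omega\in C_0^\infty(\R^d)$ equal $1$ near the origin. Then
$h_0\circ\rho-\omega$ has bounded support, and its derivatives of order
$N$ are $O(|\xi|^{\beta-N})$. Its smooth dyadic piece at
$|\xi|\approx2^{-k}$ therefore has an inverse Fourier transform which is
$O(2^{-k(d+\beta)}\jp{2^{-k}x}^{-N})$ for every $N$. Summing over
$k\ge-C$, we see that $L=\cF^{-1}[h_0\circ\rho]$ satisfies
$|L(x)|\lc\jp x^{-d-\beta}$; also $\int L=h_0(0)=1$.

For any kernel $L$ with integral one and an integrable, radially
decreasing majorant, $R^dL(R\,\cdot)*f\to f$ almost everywhere as
$R\to\infty$ if $f\in L^r$, $1\le r\le\infty$
\cite[Ch.~I, Theorem 1.25]{sw}. We apply this with $R=t^{1/\beta}$. Since
$L^{p,q}\subset L^1+L^\infty$, we get $\cF^{-1}[h_0(\rho/t)]*f\to f$
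almost everywhere. Adding the two parts completes the proof. \qed

\section{A remark on the square-function}\label{sqsect}

Stein's square-function of order $a>\frac12$ is
\[
G_af(x)=\Big(\int_0^\infty
\big|\cF^{-1}[g_a(\rho/t)\widehat f\,](x)\big|^2\frac{dt}t\Big)^{1/2},
\qquad g_a(r)=r(1-r)_+^{a-1}.
\]
Euler's beta integral gives
\[
\int_0^\infty g_a(\rho/t)\,t^{i\tau}\frac{dt}t
=\frac{\Gamma(a)\Gamma(1-i\tau)}{\Gamma(1+a-i\tau)}\,\rho^{i\tau},
\]
and by Stirling's formula the quotient has modulus comparable to
$\jp\tau^{-a}$. Plancherel's theorem in the variable $\log t$, used as in
Kaneko and Sunouchi \cite{ks}, shows that for Schwartz functions $f$
\[
G_af(x)^2\approx\int|U_\tau f(x)|^2\frac{d\tau}{\jp\tau^{2a}} .
\]
Proposition \ref{basic} is therefore equivalent to the inequality
$\|G_af\|_{(a)}\lc\|f\|_{(a)}$ for $\frac12<a<\frac d2$. The three steps
in \S\ref{prel} thus also prove \cite[Theorem 1.5]{ls}.

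\end{document}
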